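# Negative magnetoresistance of rough 2D structures beyond the short- and long-range limits: weak localization as a probe of roughness on every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interference correction to the conductivity of a rough two-dimensional layer in an in-plane magnetic field is studied in the diffusion approximation, to all orders in the field. The roughness is Gaussian and has an arbitrary spectrum. It is proved that the field-induced dephasing rate is $C\,D(2eB_\parallel/\hbar)^2w^2(l_\star)$ with $1/9<C\le1$. Here $l_\star$ is the phase breaking length in the field, and $w(l)$ is an explicitly defined rms height on the scale $l$. The upper constant is attained by short-range correlated roughness. Long-range correlated roughness shows that the lower constant cannot exceed 0.133. A field sweep at one temperature therefore gives the roughness as a function of scale, to within a factor $\sqrt3$ either way, with no assumption about the correlation function.

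## I. Introduction

The conductivity of a weakly disordered two-dimensional (2D) electron gas is lowered by the interference of waves that go round a closed path in opposite directions. A perpendicular field $B_\perp$ suppresses this correction [1]. An in-plane field $B_\parallel$ threads no flux through a flat path. In a real structure, however, the path follows a rough interface, so $B_\parallel$ suppresses the correction too and can be used to measure the roughness [2].

Mathur and Baranger [3] showed that the effect depends on how the correlation length $L$ of the roughness compares with the mean free path $l_p$ and the phase breaking length $l_\varphi$. For $L\ll l_p$ the field adds a dephasing rate proportional to $\Delta^2LB_\parallel^2$, where $\Delta$ is the rms height. For $L\gg l_p$ they found the $B_\parallel^2$ change of the lineshape for a particular correlation function.

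Minkov *et al.* [4] described GaAs/InGaAs quantum wells by combining the short-range model with a model of randomly tilted flat elements, valid for $L>l_\varphi$. This gave two numbers, $\Delta^2L$ and an rms tilt $\Delta_\beta$, which they compared with atomic force microscopy (AFM). Later experiments on graphene [5,6] extracted $\Delta^2L$ from weak localization and needed other measurements to separate $\Delta$ from $L$.

Mel'nikov, Mironov and Sharov [7] obtained the second-order correction for an arbitrary field profile, and treated weak periodic fields and slowly varying fields. Haba [8] bounded the averaged heat kernel in a Gaussian random magnetic field from below by Jensen's inequality. His upper bound, the diamagnetic inequality, does not depend on the field.

None of these results controls the conductivity when the field is strong and the roughness contains scales comparable to the interfering paths. The present paper covers that case, together with all the others, by one self-consistent equation with proved error bounds. Self-consistent cutoffs are a familiar device for estimating dephasing [9]. The new element is the proof, whose main step is a field-dependent upper bound on the return probability for every spectrum.

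Section II specifies the model. The results are stated in Sec. III. Sections III A and III B prove the bounds associated with short- and long-range roughness, respectively, and Sec. III C deals with extracting the roughness from data.

## II. Model details

Let $h(\mathbf r)$ be the mean position of the electron in the growth direction, and let $B_\parallel$ point along $x$. Put $g=2eB_\parallel/\hbar$ and $b=2eB_\perp/\hbar$. Two time-reversed paths of algebraic area $A$ differ in phase by $bA-g\oint h\,dy$ [3].

We use the standard path representation of the interference correction [10]. The duration of a path multiplied by the diffusion coefficient $D$ is denoted by $t$. Each coordinate of the path is then a Brownian bridge with variance 2 per unit $t$. At $B_\perp=0$,

$$
\Delta\sigma\equiv\sigma(B_\parallel)-\sigma(0)=G_0\int_0^\infty\frac{dt}{t}\,e^{-t/l_\varphi^2}\,[1-W(t)],\qquad G_0=\frac{e^2}{2\pi^2\hbar}. \tag{1}
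$$

Here $W(t)$ is the phase factor averaged over paths and roughness. Spin effects are neglected, and $\Delta\sigma$ means the orbital interference contribution only. As in Ref. [4], we parametrize it by effective times:

$$
\Delta\sigma=G_0\ln\frac{\tau_\varphi}{\tau_\varphi^\star},\qquad \frac1{\tau_\varphi^\star}=\frac1{\tau_\varphi}+\frac1{\tau_\parallel},\qquad l_\star^2=D\tau_\varphi^\star. \tag{2}
$$

Equation (2) is only a definition and assumes nothing about the lineshape. The diffusion approximation requires $l_\star\gg l_p$.

The roughness has three independent components. Any of them may be absent, but not all three.

1. A Gaussian field with stationary increments and an arbitrary, possibly anisotropic, spectrum $S(\mathbf q)$. If $\vartheta$ is the angle between $\mathbf q$ and the field, $d\mu(q)$ denotes $S(\mathbf q)\cos^2\vartheta\,d^2q/(2\pi)^2$ integrated over $\vartheta$. We require only that $w(l)$, defined below, be finite.
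2. A Gaussian tilt $h=\beta x$ of rms value $\Delta_\beta$. This is the long-range model of Ref. [4].
3. Roughness on scales below $l_p$. This is represented, as in Refs. [3,4], by a factor $e^{-g^2w_0^2t}$ in $W$. For the correlator $\Delta^2e^{-r^2/L^2}$ with $L\ll l_p$, their rate corresponds to $w_0^2=\sqrt\pi\,\Delta^2L/2l_p$.

For a filter function $f$ we write

$$
w_f^2(t)=w_0^2+\frac{\Delta_\beta^2t}{6}+\int d\mu(q)\,f(q^2t/6). \tag{3}
$$

Three filters will be needed:

$$
m(a)=1-\int_0^1e^{-6au(1-u)}du,\qquad \tilde m(a)=\frac{a}{1+6a/5},
$$

$$
k(y)=\int_0^\infty e^{-s}m(ys)\,ds=1-\int_0^1\frac{du}{1+6yu(1-u)}\le\frac{y}{1+y}. \tag{4}
$$

The last step is Jensen's inequality. The **roughness on the scale $l$** is defined by $w^2(l)\equiv w_k^2(l^2)$. It is nondecreasing in $l$. Harmonics with $ql\gg1$ enter it through their height, and those with $ql\ll1$ through their slope.

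Finally, let $\mathbb E$ denote the average over paths and over auxiliary random variables. Lévy's area formula [11] reads $\mathbb E\,e^{ibA}=bt/\sinh bt$. A pure tilt therefore gives $W=M(g^2\Delta_\beta^2t^2/6)$, where

$$
M(z)=\mathbb E\,\frac{\xi\sqrt{6z}}{\sinh(\xi\sqrt{6z})} \tag{5}
$$

and $\xi$ is a standard normal variable.

## III. Results and discussion

The two limiting models used in Ref. [4] turn out to bound the effect of any roughness.

**Theorem 1.** For every spectrum, field and $t$,

$$
\exp[-g^2t\,w_m^2(t)]\;\le\;W(t)\;\le\;M\big(g^2t\,w_{\tilde m}^2(t)\big). \tag{6}
$$

The left inequality is an equality for purely short-range roughness, and the right one for a pure tilt.

**Theorem 2.** For every spectrum, every $l_\varphi$ and every $B_\parallel\ne0$,

$$
\boxed{\;\frac1{\tau_\varphi^\star}=\frac1{\tau_\varphi}+C\,D\Big(\frac{2eB_\parallel}{\hbar}\Big)^2w^2\big(\sqrt{D\tau_\varphi^\star}\,\big),\qquad \frac19<C\le1.\;} \tag{7}
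$$

For purely short-range roughness $C=1$. For any roughness $C\to1$ as $B_\parallel\to0$. For a pure tilt $C\to\frac34e^{-3\gamma}=0.1327\ldots$ as $B_\parallel\to\infty$, where $\gamma$ is Euler's constant.

Both proofs start from the Gaussian average over the roughness:

$$
W=\mathbb E\,e^{-g^2V},\qquad V=w_0^2t+\frac{\Delta_\beta^2A^2}{2}+\int\frac{d^2q}{(2\pi)^2}S(\mathbf q)\cos^2\vartheta\;F_{\mathbf q}, \tag{8}
$$

where $F_{\mathbf q}=\frac12|\oint e^{iqr_\parallel}dr_\perp|^2$. The coordinates $r_\parallel$ and $r_\perp$ run along and across $\mathbf q$. We have used $dy=\cos\vartheta\,dr_\perp+\sin\vartheta\,dr_\parallel$ and $\oint e^{iqr_\parallel}dr_\parallel=0$.

Parametrize the path by $u\in[0,1]$ and put $\theta(u)=qr_\parallel$. The bridge $r_\perp$ is independent of $\theta$. For a fixed real function $\phi(u)$, the integral $\oint\phi\,dr_\perp$ is Gaussian with variance $2t[\int\phi^2du-(\int\phi\,du)^2]$. Hence, for fixed $\theta$,

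$$
F_{\mathbf q}=t(\lambda_1\xi_1^2+\lambda_2\xi_2^2),\qquad \lambda_1+\lambda_2=Y\equiv1-\Big|\int_0^1e^{i\theta}du\Big|^2. \tag{9}
$$

Here $\xi_{1,2}$ are independent standard normal variables, and $\lambda_{1,2}\ge0$ are the eigenvalues of the covariance matrix of $(\cos\theta,\sin\theta)$ with respect to $du$. An increment of $\theta$ over an interval of length $u$ has variance $2q^2tu(1-u)$. Therefore $\mathbb EY=m(a)$ with $a=q^2t/6$.

We also introduce

$$
\varepsilon=l_\star^2/l_\varphi^2\in(0,1),\qquad \Gamma=g^2l_\star^2w^2(l_\star),\qquad s=t/l_\star^2,
$$

so that $C=(1-\varepsilon)/\Gamma$. Since $\ln(1/\varepsilon)=\int_0^\infty(e^{-\varepsilon s}-e^{-s})\,ds/s$, Eqs. (1) and (2) give

$$
\int_0^\infty\frac{ds}{s}\big[e^{-s}-e^{-\varepsilon s}W(l_\star^2s)\big]=0. \tag{10}
$$

### A. The role of short-range correlated roughness

Equations (8) and (9), with $\mathbb EA^2=t^2/3$, give $\mathbb EV=t\,w_m^2(t)$. The left inequality in (6) follows from Jensen's inequality, as in Ref. [8].

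Combining it with $e^x\ge1+x$, we have

$$
e^{-\varepsilon s}W\ge e^{-s}\big[1+(1-\varepsilon)s-g^2l_\star^2s\,w_m^2(l_\star^2s)\big].
$$

Insert this in Eq. (10) and use $\int_0^\infty e^{-s}w_m^2(l^2s)\,ds=w^2(l)$. The result is $\Gamma\ge1-\varepsilon$, that is, $C\le1$. If only $w_0$ is present, then $V$ is not random, $\Delta\sigma=G_0\ln(1+g^2w_0^2l_\varphi^2)$, and $C=1$.

In weak fields, dominated convergence in Eq. (1) gives

$$
\lim_{g\to0}\frac{\Delta\sigma}{G_0g^2}=l_\varphi^2\,w^2(l_\varphi), \tag{11}
$$

so $C\to1$. Equation (11) is the second-order formula of Ref. [7] in the present notation. It uses only second moments of $h$ and also holds for non-Gaussian roughness.

### B. Effect of long-range correlated roughness

For the opposite bound we must show that paths which collect little flux are not too probable.

Expand $\theta=\text{const}+\sum_j\theta_je_j(u)$ in the functions $\sqrt2\cos2\pi nu$ and $\sqrt2\sin2\pi nu$, $n\ge1$. The constant does not affect $Y$ and is dropped. The $\theta_j$ are independent centered Gaussian variables with variances $a/\omega_j$, where $\omega_j=\pi^2n^2/3$ for both functions of frequency $n$. Thus

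$$
\sum_j\omega_j^{-1}=1,\qquad\sum_j\omega_j^{-2}=\tfrac15. \tag{12}
$$

The variable $U=\sum_j\theta_j^2/a$ is Watson's statistic [12] normalized to unit mean. Its Laplace transform is

$$
\mathbb E\,e^{-\lambda U}=\prod_j(1+2\lambda/\omega_j)^{-1/2}=\frac{\sqrt{6\lambda}}{\sinh\sqrt{6\lambda}}. \tag{13}
$$

Comparison with Eq. (5) shows that $M(z)=\mathbb E\,e^{-z\xi^2U}$, with $\xi$ independent of $U$. In particular, $M$ is decreasing and convex, and $M(z)\ge e^{-z}$.

**Lemma.** For all $a>0$ and $\lambda\ge0$, $\;\mathbb E\,e^{-\lambda Y}\le\mathbb E\,e^{-\lambda\tilde m(a)U}$.

*Proof.* The idea is that of the Bogoliubov inequality in the Mermin–Wagner theorem [13]. Let $\langle\cdots\rangle$ be the normalized average with the extra weight $e^{-\lambda Y}$. Define

$$
c_0=\int e^{i\theta}du,\qquad c_j=\int e_je^{i\theta}du,\qquad d_j=\int e_j^2e^{i\theta}du,\qquad\chi=\langle|c_0|^2\rangle>0.
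$$

Parseval's identity gives $Y=\sum_j|c_j|^2$. Fix $j$ and write $\partial=\partial/\partial\theta_j$, so that $\partial c_0=ic_j$ and $\partial c_j=id_j$.

The weight depends on $\theta_j$ through $e^{-H}$, with $H=\omega_j\theta_j^2/2a+\lambda Y$. Since $|c_0|\le1$ and $|d_j|\le1$,

$$
\partial^2H=\omega_j/a+2\lambda\big[\mathrm{Re}(\bar c_0d_j)-|c_j|^2\big]\le\omega_j/a+2\lambda.
$$

Put $\Psi=c_0\,\partial H-\partial c_0$. Integration by parts gives $\langle\bar\phi\,\Psi\rangle=\langle c_0\,\partial\bar\phi\rangle$. We apply this with $\phi=c_j$ and with $\phi=\Psi$, integrating by parts once more in the second case:

$$
\langle\bar c_j\Psi\rangle=-i\langle c_0\bar d_j\rangle=-i\chi,\qquad
\langle|\Psi|^2\rangle=\langle|c_0|^2\partial^2H\rangle+\langle|c_j|^2\rangle.
$$

Here $\langle c_0\bar d_j\rangle=\chi$ because the measure is invariant under cyclic shifts of $u$, and $\int e_j^2du=1$.

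With $r_j=\langle|c_j|^2\rangle/\chi$, the Cauchy–Schwarz inequality now gives $r_j(\omega_j/a+2\lambda+r_j)\ge1$. Whether $r_j\le1$ or $r_j>1$, it follows that

$$
1/r_j\le\omega_j/a+2\lambda+1. \tag{14}
$$

Let $\rho_j=(\omega_j/\tilde m+2\lambda)^{-1}$ and $Q=\sum_j\rho_j\le\tilde m<1$. Regard the numbers $\omega_j^{-1}$ as probabilities. The sequence $(\omega_j\rho_j)^2$ is nondecreasing in $\omega_j$, while $\omega_j^{-1}$ is decreasing. Chebyshev's sum inequality and the Cauchy–Schwarz inequality, together with Eq. (12), then give

$$
\sum_j\rho_j^2\le\tfrac15\sum_j\omega_j\rho_j^2,\qquad\sum_j\omega_j\rho_j^2\ge Q^2.
$$

Using (14) and $1/a=1/\tilde m-6/5$, we obtain

$$
\sum_j\frac{\rho_j^2}{r_j}\le Q-\frac65\sum_j\omega_j\rho_j^2+\sum_j\rho_j^2\le Q-Q^2.
$$

Therefore

$$
\frac{\langle Y\rangle}{1-\langle Y\rangle}=\sum_jr_j\ge\frac{Q^2}{\sum_j\rho_j^2/r_j}\ge\frac{Q}{1-Q},
$$

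which means $\langle Y\rangle\ge Q$. But $\langle Y\rangle=-\partial_\lambda\ln\mathbb Ee^{-\lambda Y}$, and by Eq. (13), $Q=-\partial_\lambda\ln\mathbb Ee^{-\lambda\tilde mU}$. Integration from $\lambda=0$ proves the lemma. ∎

**Upper bound on $W$.** For $\Lambda\ge0$, Eq. (9) and the lemma give

$$
\begin{aligned}
\mathbb E\,e^{-\Lambda F_{\mathbf q}}&=\mathbb E\big[(1+2\Lambda t\lambda_1)(1+2\Lambda t\lambda_2)\big]^{-1/2}\\
&\le\mathbb E(1+2\Lambda tY)^{-1/2}=\mathbb E\,e^{-\Lambda t\xi^2Y}\le M(\Lambda t\tilde m).
\end{aligned}
$$

By Eq. (8), $V/(t\,w_{\tilde m}^2)$ is an average, with nonrandom probability weights, of the variables

$$
X=1,\qquad X=3A^2/t^2,\qquad X=F_{\mathbf q}/[t\,\tilde m(q^2t/6)].
$$

Each of them satisfies $\mathbb Ee^{-zX}\le M(z)$, the second with equality. Since the exponential is convex, so does their average, however they are correlated. This completes the proof of Theorem 1. ∎

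**Reduction to one integral.** Define

$$
f_y(s)=\frac{(1+y)s^2}{1+6ys/5}.
$$

By Eq. (4), $s\,\tilde m(ys)\ge k(y)f_y(s)$. Also $f_0(s)=s^2$ and $f_5(s)\le s$.

Assign the value $y=q^2l_\star^2/6$ to the harmonic $q$, the value $y=0$ to the tilt, and $y=5$ to the short-range component. Their fractional contributions to $w^2(l_\star)$ form a probability distribution $P(dy)$, and

$$
g^2t\,w_{\tilde m}^2(t)\ge\Gamma\int P(dy)\,f_y(s).
$$

Theorem 1 and the convexity of $M$ give $W\le\int P(dy)\,M(\Gamma f_y)$.

Suppose now that $C\le1/9$, that is, $\Gamma\ge9(1-\varepsilon)$. Using the convexity of the exponential again,

$$
e^{-\varepsilon s}M(\Gamma f_y)\le\mathbb E\,e^{-\varepsilon s-(1-\varepsilon)9f_y\xi^2U}\le\varepsilon e^{-s}+(1-\varepsilon)M(9f_y).
$$

Equation (10) then implies

$$
0\ge(1-\varepsilon)\int P(dy)\,J_y,\qquad J_y=\int_0^\infty\frac{ds}{s}\big[e^{-s}-M(9f_y(s))\big]. \tag{15}
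$$

The integrals converge absolutely and uniformly in $y$. This follows from $\frac56\min(s,s^2)\le f_y\le\max(s,s^2)$, from $M(z)\ge e^{-z}$, and from the bound (17) below. To reach a contradiction it is enough to show that $J_y>0$ for all $y$.

**Positivity of $J_y$.** The Mellin transform of Eq. (13) is

$$
\mathbb E\,U^{-p}=4\cdot6^{-p}(1-2^{-2p-1})\,\zeta(2p+1)\,\frac{\Gamma_{\!E}(2p+1)}{\Gamma_{\!E}(p)},
$$

where $\Gamma_{\!E}$ is the gamma function. It gives $\mathbb EU^{-1/2}=(\pi^3/24)^{1/2}$ and $\mathbb E\ln U=\ln\frac32-\gamma$.

Let $\mathcal E$ be an independent exponential variable of unit mean, and put $Z=\mathcal E/(\xi^2U)$. Since $\mathbb E\ln\mathcal E=-\gamma$ and $\mathbb E\ln\xi^2=-\gamma-\ln2$,

$$
\Pr(Z>z)=M(z),\qquad\mathbb E\ln Z=\gamma+\ln\tfrac43. \tag{16}
$$

Moreover, $M(z)=\mathbb E[v/\sqrt{v^2+2z}]$ with $v=U^{-1/2}$. The expression in brackets is concave in $v$, so

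$$
M(z)\le(1+48z/\pi^3)^{-1/2}. \tag{17}
$$

Let $T$ be the positive root of $9f_y(T)=Z$. Then $\Pr(T>s)=M(9f_y(s))$, and hence $J_y=\mathbb E\ln\mathcal E-\mathbb E\ln T$. Solving the quadratic equation gives

$$
\ln T=\tfrac12\ln(Z/9)+\operatorname{arsinh}(\eta R)-\operatorname{arsinh}\eta,\qquad\eta=\frac{y}{2\sqrt{1+y}},\quad R=\tfrac25\sqrt Z.
$$

Thus

$$
J_y=\tfrac12\ln\tfrac{27}{4}-\tfrac32\gamma-I>0.088-I,\qquad I=\mathbb E\operatorname{arsinh}(\eta R)-\operatorname{arsinh}\eta. \tag{18}
$$

For $\eta=0$ we have $I=0$, so let $\eta>0$. By (17), $\Pr(R>r)\le(1+\alpha^2r^2)^{-1/2}$ with $\alpha=(300/\pi^3)^{1/2}=3.1105\ldots$. Put $x=\eta/\sqrt{1+\eta^2}$ and $G=\eta\operatorname{arsinh}(1/\eta)\le1$. Splitting the integral below at $r=1$, we find

$$
I=\int_0^\infty\frac{\eta\,[\Pr(R>r)-\mathbf 1_{r<1}]}{\sqrt{1+\eta^2r^2}}\,dr
\le\frac G\alpha-\Big(1-\frac{\operatorname{arsinh}\alpha}{\alpha}\Big)x\le0.322\,G-0.404\,x.
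$$

If $x\ge0.6$, this gives $I<0.080$.

If $x<0.6$, write $G=x\,\nu^{-1}\operatorname{artanh}\nu$ with $\nu^2=1-x^2>0.64$. Comparison of the power series in $\nu^2$ shows that

$$
\nu^{-1}\operatorname{artanh}\nu\le1-\nu^2/6+\ln(1/x)\le0.894+\ln(1/x).
$$

Maximizing the resulting bound over $x$ gives $I\le0.322\exp(-0.106-0.404/0.322)<0.083$.

In both cases $J_y>0.005$, which contradicts (15). Hence $C>1/9$.

Finally, for a pure tilt $W=M(\Gamma s^2)$, and $\varepsilon\to0$ as $B_\parallel\to\infty$. In this limit Eqs. (10) and (16) give $-\gamma-\frac12\mathbb E\ln(Z/\Gamma)=0$. Therefore $\Gamma\to\frac43e^{3\gamma}$ and $C\to\frac34e^{-3\gamma}$. Theorem 2 is proved. ∎

### C. Roughness parameters and relation to AFM data

**Roughness from a field sweep.** Equation (7) can be read as a measurement of $w$:

$$
w_{\rm exp}\le w(l_\star)<3\,w_{\rm exp},\qquad w_{\rm exp}=\frac{\hbar}{2eB_\parallel\sqrt{D\tau_\parallel}},\qquad l_\star=l_\varphi\,e^{-\Delta\sigma/2G_0}. \tag{19}
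$$

Both $w_{\rm exp}$ and $l_\star$ are measured quantities. As the field grows, $l_\star$ decreases continuously from $l_\varphi$. A sweep at one temperature thus traces out $w(l)$, down to the scale at which the diffusion approximation fails. The estimate $\sqrt3\,w_{\rm exp}$ is never wrong by more than a factor $\sqrt3$.

**Conductivity from a known surface.** Let $l_1$ be the unique root of $l^{-2}=l_\varphi^{-2}+g^2w^2(l)$. Because $w$ is nondecreasing, $C\le1$ forces $l_\star\ge l_1$. Then $C>1/9$ gives $l_\star<3l_1$. Hence

$$
0\le G_0\ln(l_\varphi^2/l_1^2)-\Delta\sigma<G_0\ln9. \tag{20}
$$

The error stays bounded although $\Delta\sigma$ grows without bound in this model.

**The intermediate regime.** Take the correlator $\Delta^2e^{-r^2/L^2}$ with $l_p\ll L\ll l_\varphi$, the case for which Ref. [4] had no usable formula. Here $w^2\simeq\Delta^2/2$ for $l\gg L$, and $w^2\simeq\Delta^2l^2/3L^2$ for $l\ll L$. Equation (7) yields

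$$
\frac1{\tau_\parallel}\simeq\frac C2Dg^2\Delta^2\quad(g\Delta L\ll1),\qquad
\frac1{\tau_\parallel}\simeq\sqrt{\frac C3}\,\frac{Dg\Delta}{L}\quad(g\Delta L\gg1). \tag{21}
$$

A quadratic-to-linear crossover of this kind was described for periodic fields in Ref. [7]. Here it is established for random roughness, with bounds that hold throughout the crossover. The length to be compared with $L$ is $l_\star$ rather than $l_\varphi$.

**Perpendicular field.** Average $\sigma(B_\perp,B_\parallel)$ over a centered Gaussian distribution of $b$ with rms value $b_0$. This multiplies the weight of each path by $e^{-b_0^2A^2/2}$, exactly as an additional tilt would. Theorem 2 therefore holds for the transverse magnetoconductance smoothed with any width $b_0$, with $g^2w^2(l)$ replaced by $g^2w^2(l)+b_0^2l^2/6$.

**Recovery of the spectrum.** By Eq. (11), the temperature dependence of the weak-field coefficient gives $w(l)$ with no uncertain factor. By Eq. (4), $w^2$ is analytic in $l^2$ off the negative axis, so its values on any interval determine it.

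Suppose that $\mu$ has finite mass and finite second moment. Then $w_0^2=w^2(0^+)$ and $\Delta_\beta^2=\lim_{l\to\infty}6w^2/l^2$. Let $w_\mu^2$ be the remaining term in Eq. (3). Integrating Eq. (4) over $l$ gives, for $0<\mathrm{Re}\,z<1$,

$$
\int q^{2z}d\mu(q)=\frac{\sin\pi z}{\pi}\,\frac{\Gamma_{\!E}(2+2z)}{\Gamma_{\!E}(1+z)^2}\int_0^\infty w_\mu^2(l)\,\frac{d(l^2)}{l^{2z+2}}. \tag{22}
$$

This determines $\mu$ uniquely. The prefactor grows as $e^{\pi|\mathrm{Im}\,z|}$, so fine spectral detail is very sensitive to noise. The function $w(l)$ is the robust observable.

**Comparison with AFM.** The Fourier transform of $(1+q^2l^2)^{-1}$ converts Eq. (4) to real space. For an isotropic surface,

$$
w^2(l)=w_0^2+\frac14\int_0^1du\int\frac{d^2r}{2\pi l_u^2}\,K_0\Big(\frac r{l_u}\Big)\,\overline{[h(\mathbf r)-h(0)]^2},\qquad l_u=l\sqrt{u(1-u)}. \tag{23}
$$

Here $K_0$ is the modified Bessel function, and $h$ excludes the component already counted in $w_0$. For an anisotropic surface the same expression gives the mean of $w^2$ over two perpendicular field directions.

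Equation (23) can be evaluated directly from a height map, without dividing it into flat elements or choosing a correlation length. As noted in Ref. [4], the electron's position may fluctuate less than the exposed interface does.

## IV. Conclusion

In the diffusion approximation, the suppression of weak localization by an in-plane field is governed by one function of the Gaussian roughness, its rms height $w(l)$ at the field-dependent phase breaking length. Equation (7) holds for every spectrum and to all orders in the field. It extends the two-parameter analysis based on $\Delta^2L$ and $\Delta_\beta$ to a scale-resolved measurement with guaranteed error bounds.

The upper constant in Eq. (7) is optimal. The optimal lower constant lies between $1/9$ and $0.133$, and has not been determined. The unsmoothed lineshape in $B_\perp$ and non-Gaussian roughness in strong fields also remain open.
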